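# Smoothing the Teixeira singularity: a rotating phase, a universal random limit, and unbounded entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Is a Filippov system the limit of its smooth regularizations? We answer this question at the Teixeira singularity, the robust singularity at which an open set of trajectories loses forward uniqueness. We treat every dimension $n\ge3$, arbitrary smooth vector fields satisfying one non-resonance condition, and Sotomayor–Teixeira, analytic and convolution regularizations. The regularized solutions do not converge. They leave the singularity along a circle of Filippov solutions, with an explicit phase that rotates like $\log(\varepsilon\log(1/\varepsilon))$. For $n\ge4$ they generically converge in law, to a non-deterministic process that is independent of the regularization. For $n=3$ we also treat trajectories that return to the singularity. The regularized system then has attracting periodic orbits that drift as $\varepsilon\to0$ and, for an open set of systems, topological entropy tending to infinity.

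## 1. Introduction

Bonet and Seara [BS] ask whether a discontinuous system is, in some sense, the limit of a family of regular ones. They prove that it is near a planar visible fold. They name fold–fold points, higher dimensions and analytic regularizations as the next problems.

**Previous results.** Regularized solutions converge to Filippov solutions in stable sliding regions [ST, LST] and near planar one-sided tangencies [BS, K, NR]. Planar fold–fold points, which are not generic, are treated in [BLS].

From dimension three on, fold–fold points (*two-folds*) are generic and can destroy forward uniqueness. Kristiansen and Hogan proved that canards persist at regularized two-folds under a non-resonance condition [KH1]. The strongest selection result I know is their theorem on the *visible–invisible* two-fold [KH2]. For its non-resonant piecewise linear normal form and the arctan regularization, the regularized solutions converge to one distinguished outgoing orbit.

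The *invisible* two-fold, or Teixeira singularity, is well understood as a discontinuous system [F, T, CJ1, CJ2, GT]. Colombo and Jeffrey [CJ1] showed that recurrent passage through it produces "nondeterministic chaos". Simpson and Jeffrey [SJ] studied how added noise randomizes the outgoing phase. To my knowledge, the limiting behaviour of regularized solutions through this singularity has not been determined, even for the normal form.

**New results.**

* Theorem A gives the asymptotics of the regularized solutions through the Teixeira singularity.
* Theorem B shows that they have no pointwise limit, and identifies a universal statistical limit.
* Theorem C describes what nondeterministic chaos becomes after smoothing.

Failure of selection by smoothing is known for specially constructed rough fields and approximations [CCS, DG]. Dependence on subsequences, and statistical limits under random regularization, are known for self-similar point singularities [DM, DMR]. Here these phenomena occur for open sets of piecewise smooth systems, under the standard deterministic regularizations.

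## 2. Setting and results

### Regularizations

Let $X^\pm$ be $C^\infty$ vector fields on $\mathbb R^n$, $n\ge3$. Let $z$ be the last coordinate and $\Sigma=\{z=0\}$. A *Filippov solution* is an absolutely continuous solution of
$$\dot q=pX^++(1-p)X^-,$$
where $p=1$ for $z>0$, $p=0$ for $z<0$, and $p\in[0,1]$ on $\Sigma$. We consider regularizations
$$Z_\varepsilon=\varphi(z/\varepsilon)X^++(1-\varphi(z/\varepsilon))X^-+\varepsilon Y(q,z/\varepsilon,\varepsilon)\tag{1}$$
under the following assumptions.

* The function $\varphi$ is Lipschitz and nondecreasing, with $\varphi(-\infty)=0$ and $\varphi(+\infty)=1$. Where $0<\varphi<1$, it is $C^\infty$ with $\varphi'>0$. For some $\alpha\in(0,1)$, $\varphi'(s)\le C|s|^{-1-\alpha}$.
* The field $Y(q,s,\varepsilon)$ is smooth up to $\varepsilon=0$, and $Y,\partial_qY,\partial_sY$ are bounded for bounded $q$.

With $Y=0$ this includes the transition functions of [BS], as well as tanh and arctan. It also includes convolution with a standard mollifier $\psi$, which gives
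$$\int_{\xi_n<z/\varepsilon}X^+(q-\varepsilon\xi)\psi(\xi)\,d\xi+\int_{\xi_n>z/\varepsilon}X^-(q-\varepsilon\xi)\psi(\xi)\,d\xi .$$
Only bounded regions matter, so we assume that the flow $\Phi_\varepsilon^t$ of $Z_\varepsilon$ is complete.

### The singularity

Put $x=X^+z$ and $y=-X^-z$ (Lie derivatives). The stable sliding region and the closed repelling region are
$$\Sigma^s=\{z=0,\ x<0,\ y<0\},\qquad \mathcal R=\{z=0,\ x\ge0,\ y\ge0\}.$$
Set $a=-X^+x$, $b=X^+y$, $c=X^-x$, $d=-X^-y$. We assume that at some point $o\in\Sigma$
$$x=y=0,\qquad a,b,c,d>0,\qquad bc>ad.\tag{2}$$
This is the Teixeira singularity in the case where the sliding flow runs into it. In the notation of [CJ1], $V^\pm<0$ and $V^+V^->1$.

Near $o$, the set $N=\{x=y=z=0\}$ is a manifold of dimension $n-3$. We restrict to a small piece of it. The following quantities are functions on $N$.

The matrix $M=\begin{pmatrix}c&-a\\-d&b\end{pmatrix}$ has eigenvalues $0<\lambda<\lambda\mu$. Since $M^{-1}$ has positive entries, $\lambda$ has an eigenvector
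$$v=\lambda(1-\bar p,\bar p),\qquad 0<\bar p<1 .$$
Put $\bar s=\varphi^{-1}(\bar p)$ and $k=\varphi'(\bar s)$. Our only genericity assumption is
$$\mu(o)\notin\mathbb N.\tag{3}$$

Put $b_1=2b/a$ and $c_1=2c/d$, so that $b_1c_1>4$. The linearized half-return maps of $X^\pm$ to $\Sigma$ are
$$A_+(x,y)=(-x,\ y+b_1x),\qquad A_-(x,y)=(x+c_1y,\ -y).$$
The map $A=A_-A_+$ has an eigenvalue $\Lambda>1$, given by $\Lambda+\Lambda^{-1}=b_1c_1-2$. The linear form $u=x+c_1y/(1+\Lambda)$ satisfies $u\circ A=\Lambda u$. We put
$$u_+=u(v)>0,\qquad u_-=u(A_-v)>0 .$$

**Incoming solutions** (Section 4). Let $B$ be the set of points $q$ whose Filippov solution avoids $\mathcal R$ until a time $t_*(q)>0$, at which it arrives at a point $\pi(q)\in N$ by sliding in $\Sigma^s$. The set $B$ is open and contains all points of $\Sigma^s$ near $o$.

A smooth invariant hypersurface $\mathcal W\subset\Sigma$, the *weak canard*, divides $\Sigma^s$ near $N$ into two sides. Accordingly $B=B_+\sqcup B_0\sqcup B_-$. Solutions from $B_0$ arrive along $\mathcal W$. Solutions from the open sets $B_\pm$ arrive on its two sides, labelled in (7).

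**Outgoing solutions** (Section 7). A circle of Filippov solutions
$$\Gamma_{\zeta,\theta}:[0,t_1]\to\mathbb R^n,\qquad\theta\in\mathbb R/\mathbb Z,$$
issues from each $\zeta\in N$. They are distinct, depend continuously on $(\zeta,\theta)$, and spiral outwards, crossing $\Sigma$ transversally. The upward crossings of $\Gamma_{\zeta,\theta}$ satisfy $u\sim\Lambda^{\theta-j}$ as $j\to\infty$. These solutions form the known outgoing cone of the singularity [CJ1, GT].

For $q\in B$, let $\mathbf x(q,\theta)$ be the path that follows the Filippov solution of $q$ and then $\Gamma_{\pi(q),\theta}$. Let $\mathbf x_\varepsilon(q)$ be the path $t\mapsto\Phi^t_\varepsilon(q)$. We stop both at time $t_*(q)+t_1$ and regard them as elements of $C([0,\infty),\mathbb R^n)$.

### Results

Assume (1)–(3) throughout.

**Theorem A (phase law).** *For $\sigma=\pm$ and $\zeta\in N$, define*
$$\boxed{\ \theta_\sigma(\varepsilon,\zeta)=\frac1{\log\Lambda}\,\log\left(u_\sigma\sqrt{\frac{\mu-1}{\lambda k}\;\varepsilon\log\frac1\varepsilon}\ \right)}$$
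*with all coefficients evaluated at $\zeta$. Then, uniformly for $q$ in compact subsets of $B_\sigma$,*
$$\big\|\mathbf x_\varepsilon(q)-\mathbf x\big(q,\theta_\sigma(\varepsilon,\pi(q))\big)\big\|_\infty\to0\qquad(\varepsilon\to0).$$

Let $\mathsf P_q$ be the law of $\mathbf x(q,\theta)$ when $\theta$ is uniform on $\mathbb R/\mathbb Z$. It depends only on the Filippov system.

**Theorem B (no deterministic limit; a universal random limit).**

(a) *Let $q\in B_+\cup B_-$. The set of limit points of $\mathbf x_\varepsilon(q)$ as $\varepsilon\to0$ is the whole circle $\{\mathbf x(q,\theta):\theta\in\mathbb R/\mathbb Z\}$. If $\log\varepsilon$ is uniform on $[2\log\varepsilon_0,\log\varepsilon_0]$, the law of $\mathbf x_\varepsilon(q)$ tends to $\mathsf P_q$ as $\varepsilon_0\to0$.*

(b) *Let $n\ge4$. Let $q$ have a law $\mathsf Q$ on $B_+\cup B_-$ under which $\Lambda(\pi(q))$ has a density. Then the law of $\mathbf x_\varepsilon(q)$ converges weakly to $\int\mathsf P_q\,d\mathsf Q(q)$ as $\varepsilon\to0$. No sequence $\mathbf x_{\varepsilon_j}$ with $\varepsilon_j\to0$ converges in $\mathsf Q$-measure.*

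*If $d\Lambda(o)\ne0$, then (b) applies to every absolutely continuous $\mathsf Q$ supported sufficiently near a point of $\Sigma^s$ close to $o$.*

Part (b) involves no noise and no averaging in $\varepsilon$. A family of deterministic flows converges to a process that is random even when its initial point is given.

Now let $n=3$, so that $N=\{o\}$ and we omit $\zeta$. Let $S=\{\tau=\tau_1\}$ be a local section near $o$, where $\tau$ is the time-like coordinate (4) and $\tau_1>0$ is small. Let $\hat\Gamma(\theta)$ be the point where $\Gamma_\theta$ meets $S$. For $q\in B$, let $\Pi_\varepsilon(q)$ be the point where the regularized solution meets $S$ after passing $o$.

**Theorem C (smoothing nondeterministic chaos).** *Let $n=3$.*

(a) *On compact subsets of $B_\sigma$, we have $\Pi_\varepsilon=\hat\Gamma(\theta_\sigma(\varepsilon))+o(1)$, and the local Lipschitz constant of $\Pi_\varepsilon$ is $O(1/\log(1/\varepsilon))$.*

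(b) *Let $I_\pm\subset\mathbb R/\mathbb Z$ be compact sets with $\hat\Gamma(I_\pm)\subset B_\pm$. Draw an arrow $\sigma\to\sigma'$ if $\theta_\sigma(\varepsilon)\in I_{\sigma'}$. For small $\varepsilon$, each cycle of arrows yields an exponentially attracting periodic orbit of $Z_\varepsilon$. This orbit passes within $o(1)$ of $\hat\Gamma(\theta_\sigma(\varepsilon))$ for each $\sigma$ in the cycle. For any fixed compact $K\subset B_\sigma$ and small $\varepsilon$, it attracts $K$ whenever the arrows lead from $\sigma$ to that cycle.*

(c) *Suppose that a closed arc $I\subset\mathbb R/\mathbb Z$ satisfies $\hat\Gamma(I)\subset B$, with one endpoint mapped into $B_+$ and the other into $B_-$. Then, for every small $\varepsilon$, the flow of $Z_\varepsilon$ has a compact invariant set, contained in a fixed bounded region, on which*
$$h_{\rm top}\ \ge\ C^{-1}\log\log(1/\varepsilon).$$
*This hypothesis holds for a nonempty open set of pairs $(X^+,X^-)$.*

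For example, suppose that the whole outgoing circle returns to $B_+$. Then for each small $\varepsilon$ there is a stable limit cycle, and it travels infinitely often around the circle of Filippov loops as $\varepsilon\to0$.

**Example.** Take
$$X^+=(-1,\ b,\ x),\qquad X^-=(b,\ -1,\ -y),\qquad b>1 .$$
Then $\lambda=b-1$, $\mu=\frac{b+1}{b-1}$, $\bar p=\frac12$ and $\Lambda=(b+\sqrt{b^2-1})^2$. The hypotheses hold for $b=4$. Adding a variable $\zeta$ with $\dot\zeta=0$ and $b=4+\zeta$ gives an instance of Theorem B(b).

If $\varphi(0)=\frac12$ and $Y=0$, the line $\{x=y,\ z=0\}$ is invariant for every $\varepsilon$. So $B_0$ must be excluded from Theorems A and B. We do not treat integer $\mu$, or regularizations with order-one terms nonlinear in $\varphi$, as in [J].

**Idea of the proof.** Sliding brings a solution to relative distance $\varepsilon^{(\mu-1)/2}$ from the canard. After the singularity, this distance grows like $\exp(\lambda k t^2/2\varepsilon)$. The solution is therefore ejected at $t\asymp\sqrt{\varepsilon\log(1/\varepsilon)}$, a time that to leading order does not depend on the initial point. This is much larger than the scale $\sqrt\varepsilon$ on which smoothing affects the spiral. From there the solution follows the discontinuous spiral, which turns the logarithm of the ejection time into a phase.

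The roles of the Weber equation and of condition (3) come from canard theory [SW, KH1, KH2].

Below, $C$ denotes constants independent of $\varepsilon$, and $f\asymp g$ means $C^{-1}g\le f\le Cg$. Derivatives of Lipschitz functions are understood almost everywhere.

## 3. Away from the repelling region

The uniqueness assertion in the next lemma is classical [F]. We need the uniform estimates.

**Lemma 1.** *Suppose that a Filippov solution from $q_0$ avoids $\mathcal R$ for $0\le t\le t_0$. For $q$ near $q_0$ and $t\in[0,t_0]$, the Filippov solution $\Phi_0^t(q)$ is unique, the maps $\Phi^t_\varepsilon$ are Lipschitz uniformly in $t$ and in small $\varepsilon\ge0$, and $|\Phi_\varepsilon^t-\Phi_0^t|\le C\varepsilon^{\alpha/2}$.*

*Proof.* It suffices to compare solutions for a short time near each point of the orbit. The term $\varepsilon Y$ is $O(\varepsilon)$ and uniformly Lipschitz. Also $|\varphi(s)-\mathbf 1_{s>0}|\le C|s|^{-\alpha}$. Off $\Sigma$, Gronwall's inequality therefore applies directly. At a point of $\Sigma\setminus\mathcal R$, either $xy<0$ or $x+y<0$.

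If $xy<0$, then $\dot z=px-(1-p)y+O(\varepsilon)$ is bounded away from zero for $p\in[0,1]$. Use $z$ as the independent variable. The equations for the other coordinates and for $t$ are bounded and uniformly Lipschitz in the unknowns. Since $\int_{-1}^1|\varphi(z/\varepsilon)-\mathbf 1_{z>0}|\,dz=O(\varepsilon^\alpha)$, Gronwall's inequality applies again.

If $x+y<0$, then $X^+-X^-$ is transversal to $\Sigma$. Choose coordinates $(\xi,z)$ with $(X^+-X^-)\xi=0$. The weight $p$ then enters only through the term $p(x+y)$ in $\dot z$. Two solutions of the same system satisfy $(p_1-p_2)(z_1-z_2)\ge0$. A regularized solution and a Filippov solution satisfy
$$(p_1-p_2)(z_1-z_2)\ge-|z_1|\,|\varphi(z_1/\varepsilon)-\mathbf 1_{z_1>0}|\ge-C\varepsilon^\alpha .$$
So the squared distance $D$ obeys $\dot D\le CD$ in the first case and $\dot D\le CD+C\varepsilon^\alpha$ in the second. ∎

## 4. Local coordinates and the canard

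Complete $x,y,z$ to coordinates $(x,y,z,\zeta)$, with $\zeta\in\mathbb R^{n-3}$ parametrizing $N$. After adding to $\zeta$ terms linear in $x$ and $y$, we have $X^\pm\zeta=0$ on $N$. Regard $a,b,\dots$ as functions of $\zeta$, and put
$$\tau=\frac{(b+d)x+(a+c)y}{bc-ad},\qquad w=\frac{\bar px-(1-\bar p)y}{\lambda\mu}.\tag{4}$$

On $N$ we have $X^\pm\tau=1$, and $\bar pX^++(1-\bar p)X^-$ has $(x,y)$-component $v$. Hence $\tau(v)=1$ and $w(v)=0$, so $x+y=\lambda\tau+\kappa w$ for some $\kappa(\zeta)$. The trace of $M$ and the eigenvector equation give $\lambda\mu=\bar p(a+c)+(1-\bar p)(b+d)$. Thus $(X^+-X^-)w=-1$ on $N$.

Write $z=\varepsilon s$ and use $\tau$ as the independent variable. For $s$ near $\bar s$, system (1) becomes
$$\begin{aligned}
w'&=F=-(\varphi(s)-\bar p)+O(|\tau|+|w|+\varepsilon),\\
\varepsilon s'&=G=(\varphi(s)-\bar p)(\lambda\tau+\kappa w)+\lambda\mu w+O(\tau^2+w^2+\varepsilon),\\
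\zeta'&=H=O(|\tau|+|w|+\varepsilon).
\end{aligned}\tag{5}$$
The functions $F,G,H$ are smooth in $(\tau,w,s,\zeta,\varepsilon)$.

**Sliding.** In $\Sigma^s$ the Filippov weight is $p=y/(x+y)$. Near $N$, the sliding field points into $\Sigma^s$ on both of its boundary faces. Moreover $\dot\tau\approx1$ and $-\tau\asymp|(x,y)|$. Hence sliding solutions near $N$ reach $N$ in time $\asymp|\tau|$.

After multiplication by $-(x+y)$, the sliding field has linear part $-M$ in $(x,y)$. On directions in the closed quadrant, this linear flow is attracted to the direction of $-v$. Therefore $w/\tau\to0$ on arrival. Together with Lemma 1, these facts show that $B$ is open and that $t_*$ and $\pi$ are continuous.

**Lemma 2.** *For every integer $J$ there are smooth functions*
$$w^*=\sum_{j<J}\varepsilon^jw_j(\tau,\zeta),\qquad s^*=\sum_{j<J}\varepsilon^js_j(\tau,\zeta),$$
*defined for small $|\tau|$, with $w_0=O(\tau^2)$ and $s_0=\bar s+O(\tau)$, such that on their graph*
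$$(\partial_\tau+H\partial_\zeta)w^*=F+O(\varepsilon^J),\qquad\varepsilon(\partial_\tau+H\partial_\zeta)s^*=G+O(\varepsilon^J).\tag{6}$$

*Proof.* We use a classical fact of Briot–Bouquet type. Let $\mathcal F(\tau,U)$ be smooth with $\mathcal F(0,0)=0$, and suppose that $\mathcal A=\partial_U\mathcal F(0,0)$ has no positive integer eigenvalue. Then $\tau U'=\mathcal F$ has a smooth solution with $U(0)=0$, depending smoothly on parameters.

To see this, solve for the Taylor polynomial $U_i$ of degree $i$ and put $U=U_i+\tau^iR$. Then
$$\tau R'=(\mathcal A-i)R+\tau\cdot(\text{smooth}).$$
Regard this as an autonomous system with $\dot\tau=\tau$. For large $i$ the origin is hyperbolic, and its one-dimensional unstable manifold is the graph of the required solution.

*Order zero.* Put $w=\tau\tilde w$. At $\varepsilon=0$, the equation $G=0$ is solved by $\varphi(s)-\bar p=-\lambda\mu\tilde w/(\lambda+\kappa\tilde w)$. Then
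$$\tau\tilde w'=(\mu-1)\tilde w+O(|\tau|+\tilde w^2),\qquad\tau\zeta'=\tau H .$$
Apply the fact above to $U=(\tilde w,\zeta-\zeta_*)$, with parameter $\zeta_*$. The eigenvalues are $\mu-1$ and $0$, so (3) suffices. The resulting curves fill a smooth graph $w=w_0(\tau,\zeta)$, and they determine $s_0$.

*Order $j\ge1$.* Let $\mathcal D=\partial_\tau+H\partial_\zeta$, evaluated at order zero, and let $\tilde F=F-(\partial_\zeta w_0)H$. Up to known smooth terms, the equations are
$$\mathcal Dw_j=\tilde F_ww_j+\tilde F_ss_j,\qquad 0=G_ww_j+G_ss_j .$$
Here $\tilde F_s=-k+O(\tau)$, $G_w=\lambda\mu+O(\tau)$ and $G_s=\lambda k\tau+O(\tau^2)$. The first equation determines $s_j$ from $w_j$. The second then becomes
$$\tau\mathcal Dw_j=(\mu+O(\tau))w_j+\text{a known smooth function}.$$
Along the integral curves of $\mathcal D$, after subtracting a constant from $w_j$, this is again an equation of the type above, with eigenvalue $\mu$. ∎

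The weak canard is $\mathcal W=\{z=0,\ w=w_0(\tau,\zeta)\}$. We label its sides by
$$q\in B_\sigma\iff\sigma(-1)^{\lfloor\mu\rfloor}(w-w_0)>0\ \text{ on the final sliding arc of }q.\tag{7}$$
From now on we fix $J>2\sup_N\mu+2$.

## 5. A perturbed Hermite equation

Write $\langle T\rangle=(1+T^2)^{1/2}$. On an interval $[T_0,T_1]$, consider the linear system
$$W'=\frac{e_1}{\langle T\rangle}W-(1+e_2)V,\qquad V'=(\mu+e_3)W+(T+e_4\langle T\rangle)V,\tag{8}$$
where
$$|e_i(T)|\le\eta(T)\le\eta_0,\qquad\mathcal I:=\int_{T_0}^{T_1}\eta(T)\,\langle T\rangle^{\operatorname{sign}T}\,dT\le1 .\tag{9}$$
Define
$$\nu=\frac{|W|}{\langle T\rangle}+|V|,\qquad E(T)=\begin{cases}\langle T\rangle^{\mu-1},&T\le0,\\ \langle T\rangle^{-\mu}e^{T^2/2},&T\ge0.\end{cases}$$

**Lemma 3.** *Let $\mu$ range over a compact subset of $(1,\infty)\setminus\mathbb N$. For each large $L$ there are $\eta_0>0$ and $L_1>L$ such that the following hold, with constants independent of $T_0$, $T_1$ and the $e_i$.*

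(a) *Suppose that $T_0\le-L_1$ and that $\big||T_0|V/W-\mu\big|\le\frac14$ at $T_0$. Then*
$$\nu(T)\asymp\nu(T_0)E(T)/E(T_0).$$
*For $T\ge L$ we also have $T|W|\le2|V|$ and $\operatorname{sign}V=(-1)^{\lfloor\mu\rfloor}\operatorname{sign}W(T_0)$.*

(b) *If $T_0\le-L_1$, every solution satisfies $\nu(T)\le C\nu(T_0)E(T)/E(T_0)$, and $T|W|$ obeys the same bound for $T\ge L$. The bound on $\nu$ also holds for arbitrary $T_0\le T\le L$.*

*Proof.* When all $e_i$ vanish, (8) reads $W''-TW'+\mu W=0$. It has the solution
$$W_*=e^{T^2/4}D_\mu(-T),\qquad V_*=\mu e^{T^2/4}D_{\mu-1}(-T),$$
where $D_\mu$ is the parabolic cylinder function. The standard asymptotics [DLMF, Ch. 12] give
$$W_*\sim|T|^\mu,\qquad V_*\sim\mu|T|^{\mu-1}\qquad(T\to-\infty),$$
$$V_*\sim-TW_*\sim-\frac{\sqrt{2\pi}}{\Gamma(-\mu)}\,T^{-\mu}e^{T^2/2}\qquad(T\to+\infty).$$
Thus $\nu_*\asymp E$, and $V_*$ eventually has sign $(-1)^{\lfloor\mu\rfloor}$.

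(a) Put $g=|T|V/W$ for $T\le-L$, and $g=-TW/V$ for $T\ge L$. While $g$ is bounded,
$$g'=|T|(\mu-g)+\frac{g^2-g}{|T|}+O(\eta|T|)\qquad(T\le-L),$$
$$g'=T(1-g)+\frac{g+\mu g^2}{T}+O(\eta T)\qquad(T\ge L).$$
Take $L$ so large that the ratio $g_*$ of the special solution is within $\frac18$ of $\mu$, respectively of $1$. For large $L$, the difference $\Delta=|g-g_*|$ satisfies
$$\Delta'\le-\tfrac12|T|\Delta+C\eta|T|\qquad\text{while }\Delta\le\tfrac38.\tag{10}$$
For small $\eta_0$, the region $\Delta\le\frac38$ is therefore forward invariant on each half-line. In particular
$$\Delta(-L)\le e^{-(T_0^2-L^2)/4}+C\eta_0 .$$

Now take $\eta_0$ small and $L_1$ large. By continuous dependence, on $[-L,L]$ the solution divided by $W(-L)/W_*(-L)$ is as close as we wish to $(W_*,V_*)$. Hence $\Delta(L)\le\frac38$, and $V(L)$ has the stated sign. Both properties persist for $T\ge L$.

It remains to compare sizes. For $T\le-L$, inequality (10) gives
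$$(\Delta/T^2)'\le-\frac{\Delta}{4|T|}+\frac{C\eta}{|T|}.$$
So $\int\Delta/|T|\le C$ by (9). Since $(\log|W/W_*|)'=O((\Delta+\eta)/|T|)$, the ratio $W/W_*$ changes only by a bounded factor on this half-line.

For $T\ge L$, (9) and (10) give $\int T\Delta\le C$. Since $(\log|V/V_*|)'=O(\Delta/T+\eta T)$, the ratio $V/V_*$ also changes only by a bounded factor. This proves (a).

(b) Any initial vector is a combination of the two vectors $(|T_0|,\mu\pm\frac14)$, with coefficients $O(\nu(T_0))$. Apply (a) to these two vectors. For $-L_1\le T_0\le T\le L$, use Gronwall's inequality. ∎

## 6. Passage through the singularity

Let $q\in B$. By Lemma 1 the regularized solution comes close to $\pi(q)$, where $\dot\tau\approx1$. Let $t^\varepsilon$ and $\zeta^\varepsilon$ be the time and the value of $\zeta$ at which it then crosses $\tau=0$.

In this section we freeze $\lambda,\mu,k,\bar s$ at $\zeta^\varepsilon$. Along the solution, put
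$$h=\frac{\varepsilon}{\lambda k},\qquad T=\frac{\tau}{\sqrt h},\qquad W=\frac{w-w^*}{\sqrt h},\qquad V=k(s-s^*),\qquad\rho=\sqrt h\,\langle T\rangle .$$

Suppose that $\rho$ and $\nu$ are small. We have $\zeta-\zeta^\varepsilon=O(\rho)$. On the segment from $(w^*,s^*)$ to $(w,s)$, the first coordinate is $O(\rho(\rho+\nu))$ and the second is $\bar s+O(\rho+\nu)$. On this segment, (5) gives
$$F_w=O(1),\qquad F_s=-k+O(\rho+\nu),$$
$$G_w=\lambda\mu+O(\rho+\nu),\qquad G_s=\lambda k\tau+O(\rho(\rho+\nu)).\tag{11}$$

Subtract (6) from (5). The difference of the two values of $H$ is multiplied by $\partial_\zeta w^*$ or by $\varepsilon\partial_\zeta s^*$. Both factors are $O(\rho^2)$, so these terms fit within the errors in (11). We conclude:

> $(\ast)$ The pair $(W,V)$ solves a system (8) with $\eta=C_0(\rho+\nu)$, plus a forcing term $O(\varepsilon^{J-1/2})$.

We fix $L$ large, and then $\delta,\beta>0$ small, as required in the proof below. These constants do not depend on $q$. We say that the solution *exits* if $|V|=\delta$ for some $T\in[L,\varepsilon^{-\beta})$. In that case, let $T_e$ be the first such $T$, and put $\tau_e=\sqrt h\,T_e$ and $\sigma_e=\operatorname{sign}V(T_e)$.

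**Proposition 4.** *Let $K\subset B$ be compact. For small $\varepsilon$ the following hold uniformly on $K$.*

(i) *For some $\gamma>0$, $\ |\zeta^\varepsilon-\pi(q)|+|t^\varepsilon-t_*(q)|\le C\varepsilon^\gamma$.*

(ii) *The set of points that exit with a given sign is open in $K$. On this set $T_e$ is continuous, and $T_e\to\varepsilon^{-\beta}$ at its boundary in $K$. At every exit,*
$$T_e^2\ge C^{-1}\log(1/\varepsilon),\qquad|w|+|\zeta-\zeta^\varepsilon|=o(\tau_e),\qquad s=\bar s+\sigma_e\delta/k+o(1).$$

(iii) *If $K\subset B_\sigma$, every point exits with sign $\sigma$, and*
$$T_e^2=(\mu-1)\log(1/\varepsilon)+O(\log\log(1/\varepsilon)).$$

(iv) *If $K\subset B_\sigma$ and $n=3$, the exit point $(x_e,y_e,z_e)$ satisfies*
$$\tau_e^{-1}|D_q(x_e,y_e)|+\tau_e^{-2}|D_qz_e|\le C/\log(1/\varepsilon).$$

*Proof.* By compactness it suffices to work near one point of $K$. We first choose a small $\tau_0>0$. We then take a neighbourhood of that point so small that all its Filippov solutions slide for $-2\tau_0\le\tau<0$. Put $T_0=-\tau_0/\sqrt h$.

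**Step 1: entry.** For $-2\tau_0\le\tau\le-\tau_0$, Lemma 1 gives $z=o(1)$ and
$$\dot z=(x+y)\big(\varphi(s)-p_{\rm sl}(t)\big)+o(1).$$
Here $p_{\rm sl}(t)\in(0,1)$ is the Filippov weight, and $x+y\le-1/C$. Whenever $\varphi(s)$ differs from $p_{\rm sl}$ by a fixed amount, $z$ moves towards $\varepsilon\varphi^{-1}(p_{\rm sl})$ at a speed bounded below. So after a time $o(1)$ we have $s=\varphi^{-1}(p_{\rm sl})+o(1)$.

Since $w/\tau\to0$ along sliding solutions, we can make $\nu(T_0)$ as small as we wish by choosing $\tau_0$, the neighbourhood and $\varepsilon$ small.

Suppose that $K\subset B_\sigma$. Then $\nu(T_0)\ge1/C$, and $W(T_0)$ has sign $\sigma(-1)^{\lfloor\mu\rfloor}$. In the limit $\varepsilon\to0$, both $(w,s)$ and $(w^*,s^*)$ satisfy $G=0$. Hence (11) gives $|T_0|V/W=\mu+O(\eta)+o(1)$ at $T_0$. The initial condition of Lemma 3(a) therefore holds.

**Step 2: the range $T_0\le T\le L$.** Keep the coefficients $e_i$ determined by the given solution. Split $(W,V)$ into the homogeneous solution with the same initial value and a forced part with zero initial value.

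As long as (9) holds, Lemma 3(b) and Duhamel's formula bound the forced part by $C\varepsilon^{J-1}$ in the norm $\nu$. Thus
$$\nu(T)\le C\nu(T_0)\big(\langle T\rangle/\langle T_0\rangle\big)^{\mu-1}+C\varepsilon^{J-1}.$$
Since $\mu>1$, this implies
$$\sup\eta+\mathcal I\le C(\tau_0+\nu(T_0))+o(1),$$
with $C$ independent of $\tau_0$. By Step 1 we can make the right side smaller than $\frac12\min(\eta_0,1)$. By continuation, (9) then holds up to $T=L$ with $\mathcal I\le\frac12$, and
$$\nu(L)\le C\varepsilon^{(\mu-1)/2}.\tag{12}$$

**Step 3: proof of (i).** By Step 2, $z=O(\varepsilon)$ for $-\tau_0\le\tau\le0$. Let $\xi=(x,y,\zeta)$, and let $X^{\rm sl}$ be the sliding field. Eliminating $p$ by means of $\dot z=p(x+y)-y+O(\varepsilon)$ gives
$$\frac d{dt}\left(\xi-\frac{z\,(X^+-X^-)\xi}{x+y}\right)=X^{\rm sl}(\xi)+O\!\left(\frac{\varepsilon}{(x+y)^2}\right).$$

Within distance $(t_*-t)/C$ of the Filippov solution, we have $|x+y|\asymp t_*-t$ and $|DX^{\rm sl}|\le C/(t_*-t)$. By Lemma 1 and Gronwall's inequality, the distance between the two solutions is at most $C\varepsilon^{\alpha/2}(t_*-t)^{-C}$, as long as this bound is much smaller than $t_*-t$. For small $\gamma$ this remains true until $t_*-t=\varepsilon^\gamma$. Both solutions then reach $\tau=0$ within time $O(\varepsilon^\gamma)$, at bounded speed. This proves (i).

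**Step 4: proof of (ii).** Let $L\le T\le\varepsilon^{-\beta}$, with $\beta<\frac12$. While $\nu\le3\delta$, we have $\eta\le\eta_0$, provided $\delta$ is small. Then $(\ast)$ gives
$$|W|'\le2|V|+\frac{|W|}T+\varepsilon^{J-1},\qquad|V|'\ge\tfrac34T|V|-2\mu|W|-\varepsilon^{J-1},\tag{13}$$
$$(|W|+|V|)'\le2T(|W|+|V|)+\varepsilon^{J-1}.\tag{14}$$

Put $\Xi=|W|-4|V|/T$ and $C_1=8\mu+1$. If $L^2\ge4+4C_1$, then (13) yields
$$\Xi'\le\frac{C_1}{T}\,\Xi-\Big(1-\frac{4+4C_1}{T^2}\Big)|V|+C\varepsilon^{J-1}\le\frac{C_1}T\,\Xi+C\varepsilon^{J-1}.$$
By (12), $\Xi\le C\varepsilon^{(\mu-1)/2}T^{C_1}$. Choose $\beta$ so that $\beta(C_1+1)<(\mu-1)/2$, uniformly on $N$. Then $\Xi\le\delta/T$. Consequently, until exit,
$$|W|\le5\delta/T,\qquad\nu\le2\delta.\tag{15}$$
This justifies the assumption $\nu\le3\delta$.

At exit, (13) and (15) give
$$|V|'\ge\delta T_e/2.\tag{16}$$
So the exit is transversal, which gives openness and continuity. Suppose that $q_i\to q$, that all $q_i$ exit with the same sign, and that their exit times stay bounded away from $\varepsilon^{-\beta}$. Then $q$ also exits, and by openness it exits with that sign. This proves the statement about the boundary.

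By (12) and (14), $\delta\le C\varepsilon^{(\mu-1)/2}e^{T_e^2}$, which is the lower bound on $T_e$. The remaining estimates follow from (15), Lemma 2 and the bound on $H$ in (5).

**Step 5: proof of (iii).** Put $\mathsf a=\nu(T_0)/E(T_0)\asymp\varepsilon^{(\mu-1)/2}$. Consider times $T\ge L$ before exit with $T^2\le\mu\log(1/\varepsilon)$.

Inequality (14) also applies to the forced part. That part is therefore $O(\varepsilon^{J-1-\mu})=o(\mathsf a)$. So while (9) holds, Lemma 3(a) gives
$$|V|\asymp\nu\asymp\mathsf aE(T),\qquad\operatorname{sign}V=\sigma,\tag{17}$$
with constants independent of $\delta$ and $K$.

Since $\int_L^TE(T')\,T'\,dT'\le CE(T)$, it follows that
$$\int_L^T\eta\,\langle T'\rangle\,dT'\le C\sqrt h\,T^3+C\nu(T)\le o(1)+C\delta .$$
For small $\delta$ this is less than $\frac14$. Hence (9) and (17) persist throughout the range considered.

At $T^2=\mu\log(1/\varepsilon)$ we would have $\mathsf aE(T)\to\infty$. So the solution exits earlier, at a time when $\mathsf aE(T_e)\asymp\delta$. Taking logarithms proves (iii).

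**Step 6: proof of (iv).** By Lemma 1, variations with respect to $q$ are bounded up to $\tau=-\tau_0$. On the sliding arc of Step 1, the $z$-component $\hat z$ of a bounded variation satisfies
$$\frac{d\hat z}{dt}=\frac{\varphi'(s)(x+y)}{\varepsilon}\,\hat z+O(1),$$
and the coefficient is at most $-1/(C\varepsilon)$. Hence $\hat z=O(\varepsilon)$ at $\tau=-\tau_0$. The same holds for $\dot z$, because the vector field is itself a bounded variation. Therefore $D_q(w,s)=O(1)$ on the section $\tau=-\tau_0$. Equivalently, $(D_qW,D_qV)$ has $\nu$-norm $O(1)$ at $T_0$.

By (11), the variational equation has the form (8), with the same $\eta$. Lemma 3(b) and Step 5 give
$$|D_qV|+T_e|D_qW|\le CE(T_e)/E(T_0)\le C\qquad\text{at }T=T_e .$$
By (16), $D_qT_e=O(1/T_e)$. Since $w'$ is bounded, the exit values of $\tau$ and $w$ have derivatives $O(\sqrt h/T_e)=O(\tau_e/T_e^2)$. Finally $z_e=\varepsilon(s^*(\tau_e,\varepsilon)+\sigma\delta/k)$, so $D_qz_e=O(\varepsilon|D_q\tau_e|)$. Together with (iii), this proves (iv). ∎

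## 7. The outgoing spiral

Fix $\zeta_*\in N$, and freeze $a,b,c,d,\Lambda,u$ at $\zeta_*$. All estimates in this section are locally uniform in $\zeta_*$.

To *rescale by $r$* means to divide $x,y,\zeta-\zeta_*,t$ by $r$, and $z$ by $r^2$. On compact sets, the rescaled fields $X^\pm$ are $O(r)$-close in $C^1$ to
$$X_0^+=(-a,\ b,\ x,\ 0),\qquad X_0^-=(c,\ -d,\ -y,\ 0).$$
The parameter $\varepsilon$ becomes $\hat\varepsilon=\varepsilon/r^2$. The term containing $Y$ becomes $O(r\hat\varepsilon)$ in $C^0$ and $O(r)$ in $C^1$.

### The return map

On the upward crossing region $\{z=0,\ x>0>y\}$, where $u>0$, use the coordinates
$$\ell=\log_\Lambda u,\qquad\mathbf m=(m,\omega)=\big(-y/x,\ (\zeta-\zeta_*)/u\big).$$
The return map of $X_0^\pm$ is $A$. In these coordinates it is $(\ell,\mathbf m)\mapsto(\ell+1,\mathbf f(\mathbf m))$, where
$$\mathbf f(m,\omega)=(f(m),\ \omega/\Lambda),\qquad f(m)=\frac{b_1-m}{c_1(b_1-m)-1}.$$
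For $x>0$ and $m\le b_1/2$ we have $u>0$, and
$$1/c_1<f(m)<b_1/2,\qquad0<f'(m)\le(b_1c_1/2-1)^{-2}<1 .$$

The point $Av$ has $m\in(1/c_1,b_1/2)$, and the point $A_-v$ has $m\in(0,1/c_1)$. Choose $m_0>0$ smaller than the latter value, and put
$$\mathcal M=[m_0,b_1/2]\times\{|\omega|\le1\}.$$
Then $\mathbf f$ is a contraction of $\mathcal M$ into its interior. Let $\mathbf m_*$ be its fixed point.

**Lemma 5.** *Let $r=\Lambda^\ell$ and $\hat\varepsilon=\varepsilon/r^2$ be small, and let $\mathbf m\in\mathcal M$. The return map $P_\varepsilon$ of $Z_\varepsilon$ (of the Filippov system, if $\varepsilon=0$) satisfies*
$$P_\varepsilon(\ell,\mathbf m)=(\ell+1,\mathbf f(\mathbf m))+O_{C^1}(r+\hat\varepsilon^\alpha),\qquad|P_\varepsilon-P_0|\le C\hat\varepsilon^\alpha .$$

*Proof.* Rescale by $r$. The model orbits form a compact family, and they cross $\Sigma$ transversally. Cut them at $|z|=z_1$, where $z_1$ is small and fixed.

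For $|z|\ge z_1$, the function $\varphi(z/\hat\varepsilon)-\mathbf 1_{z>0}$ is $O(\hat\varepsilon^\alpha)$ in $C^1$, so the perturbation is regular.

For $|z|\le z_1$, use $z$ as the independent variable. The right side and its derivatives in the unknowns differ from those of the model by
$$O\big(r+|\varphi(z/\hat\varepsilon)-\mathbf 1_{z>0}|\big).$$
The integral of this quantity is $O(r+\hat\varepsilon^\alpha)$. Gronwall's inequality, applied to the equation and to its variational equation, gives the first estimate. Comparing with the rescaled Filippov system in $C^0$ gives the second. ∎

Each return increases $\ell$ by at least $\frac12$. Along an orbit, the errors $r+\hat\varepsilon^\alpha$ are therefore dominated by two geometric series. In the maximum norm, $\|DP_\varepsilon\|\le1+C(r+\hat\varepsilon^\alpha)$. Hence:

> $(\ast\ast)$ In the region of Lemma 5, all iterates of $P_\varepsilon$ are uniformly Lipschitz.

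### The outgoing circle

For sufficiently negative $\theta$, define
$$\chi(\theta)=\lim_{j\to\infty}P_0^{\,j}(\theta-j,\mathbf m_*).$$
By Lemma 5 and $(\ast\ast)$, consecutive terms differ by $O(\Lambda^{\theta-j})$. So the limit exists and is continuous in $(\zeta_*,\theta)$. It satisfies
$$P_0(\chi(\theta))=\chi(\theta+1),\qquad\chi(\theta)=(\theta,\mathbf m_*)+O(\Lambda^\theta).\tag{18}$$

A turn at scale $r$ takes time $O(r)$. The Filippov solution through the points $\chi(\theta-j)$ therefore issues from $\zeta_*$ at a finite time, which we take to be $0$. This solution is $\Gamma_{\zeta_*,\theta}$.

It depends only on $\theta$ modulo $1$. By (18), different phases give different solutions. On a fixed interval $[0,t_1]$ it depends continuously on $(\zeta_*,\theta)$, and it avoids $\mathcal R$ for $t>0$.

### From the exit to the circle

**Proposition 6.** *Suppose that $q\in K$ exits, where $K\subset B$ is compact. Take $\zeta_*=\zeta^\varepsilon$ and put*
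$$\Theta(q)=\log_\Lambda(u_{\sigma_e}\tau_e).$$
*Then, uniformly in such $q$,*
$$\sup_{0\le t\le t_1}\big|\Phi_\varepsilon^{t^\varepsilon+t}(q)-\Gamma_{\zeta^\varepsilon,\Theta(q)}(t)\big|\to0 .$$
*If $n=3$, the map from the exit point, rescaled by $\tau_e$, to $S$ has bounded local Lipschitz constant.*

*Proof.* Rescale by $r=\tau_e$. We have $r\to0$, and $\hat\varepsilon=\lambda k/T_e^2\to0$ by Proposition 4(ii). The rescaled exit point is $(v,0,0)+o(1)$.

*The first crossing.* Suppose that $\sigma_e=+$. At exit, $p=\varphi(s)\ge\bar p+\delta'$ for some fixed $\delta'>0$. Moreover
$$\dot z=\lambda(p-\bar p)+O(|(x,y)-v|)+o(1).$$
Since $\varphi$ is monotone, the inequality $p\ge\bar p+\delta'$ persists while $z$ increases. So $z$ rises at a speed bounded below until it reaches a small fixed height.

Use $z$ as the independent variable on this piece. There $\int|p-1|\,dz=o(1)$. As in Lemma 5, the solution then follows the $X_0^+$-orbit of $v$ and the next $X_0^-$-arc. It crosses $\Sigma$ upwards at $Av+o(1)$.

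If $\sigma_e=-$, the same argument gives an upward crossing at $A_-v+o(1)$. In both cases the map from the exit point to this crossing has bounded derivative. Undoing the rescaling, the crossing has coordinates
$$\ell_0=\Theta(q)+o(1)\pmod 1,\qquad\mathbf m_0\in\mathcal M .$$

*Attraction to the cone.* Let $(\ell_j,\mathbf m_j)$ be the later crossings, and let $r_j=\Lambda^{\ell_j}$. By Lemma 5 and the contraction of $\mathbf f$, there is $\vartheta<1$ such that
$$\ell_j=\ell_0+j+O(r_j+\hat\varepsilon^\alpha),\qquad|\mathbf m_j-\mathbf m_*|\le C(\vartheta^j+r_j+\hat\varepsilon^\alpha),$$
where still $\hat\varepsilon=\varepsilon/\tau_e^2$.

Let $d_j$ be the distance from $(\ell_j,\mathbf m_j)$ to $\chi(\ell_0+j)$. Choose $j_0\to\infty$ so slowly that $r_{j_0}\to0$. By (18), $d_{j_0}=o(1)$. For later crossings, Lemma 5 gives
$$d_{j+1}\le(1+Cr_j)\,d_j+C(\varepsilon/r_j^2)^\alpha .$$
Hence $d_j=o(1)$ for all $j\ge j_0$, up to any fixed small scale $\bar r$.

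*Conclusion.* The solution and $\Gamma_{\zeta^\varepsilon,\Theta}$ both reach scale $\bar r$ within time $O(\bar r)$ of crossing $\tau=0$. Until then they stay within $O(\bar r)$ of $\zeta^\varepsilon$. Afterwards Lemma 1 applies, up to a time shift $O(\bar r)$. Their distance is therefore at most $O(\bar r)+o(1)$, and $\bar r$ is arbitrary.

The Lipschitz bound follows from the bound for the first crossing, $(\ast\ast)$ and Lemma 1. ∎

## 8. Proofs of the theorems

### Theorem A

Up to time $t^\varepsilon$, convergence follows from Lemma 1, Proposition 4(i) and the boundedness of the speed. After $t^\varepsilon$ we apply Proposition 6. By Proposition 4(iii), $\sigma_e=\sigma$ and
$$\tau_e^2=\frac{\mu-1}{\lambda k}\,\varepsilon\log\frac1\varepsilon\;(1+o(1)).$$
Thus $\Theta(q)=\theta_\sigma(\varepsilon,\zeta^\varepsilon)+o(1)$. By Proposition 4(i), replacing $\zeta^\varepsilon$ by $\pi(q)$ changes this by $O(\varepsilon^\gamma\log(1/\varepsilon))=o(1)$. The continuity of $\Gamma$ in $(\zeta,\theta)$ finishes the proof. ∎

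### Theorem B

(a) As a function of $\log(1/\varepsilon)$, the phase $\theta_\sigma$ has derivative tending to $-1/(2\log\Lambda)$. It therefore takes every value modulo $1$ infinitely often, and it equidistributes as stated. Apply Theorem A.

(b) Let $\Psi$ be bounded and continuous on path space. By Theorem A and dominated convergence, it suffices to find the limit of
$$\int\Psi\big(\mathbf x(q,\theta_\varepsilon(q))\big)\,d\mathsf Q(q),$$
where
$$\theta_\varepsilon(q)=\theta^0(q)+\frac{R_\varepsilon}{\log\Lambda(\pi(q))},\qquad R_\varepsilon=\tfrac12\log\big(\varepsilon\log\tfrac1\varepsilon\big)\to-\infty,$$
and $\theta^0$ does not depend on $\varepsilon$.

For each $q$, the Fejér means of $\theta\mapsto\Psi(\mathbf x(q,\theta))$ converge uniformly, and they are bounded by $\sup|\Psi|$. It is therefore enough to show that
$$\int g(q)\,e^{2\pi ij\theta_\varepsilon(q)}\,d\mathsf Q(q)\to0$$
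for bounded measurable $g$ and integers $j\ne0$. The image of the measure $g\,e^{2\pi ij\theta^0}\mathsf Q$ under $q\mapsto1/\log\Lambda(\pi(q))$ has an $L^1$ density. So this is the Riemann–Lebesgue lemma.

If a sequence $\mathbf x_{\varepsilon_j}$ converged in measure, then under the limit law the path would be a function of its initial point. This is impossible, since no $\mathsf P_q$ is a point mass.

Finally, $N$ is a normally attracting manifold of equilibria of the smooth field $-(x+y)X^{\rm sl}$ on $\Sigma$. The projection $\pi$ along its stable fibres is therefore a $C^1$ submersion near $N$ [Fe]. Points off $\Sigma$ that lie near a point of $\Sigma^s$ flow transversally onto $\Sigma^s$, and this landing map is also a submersion. So $B_0$ has measure zero there. If $d\Lambda\ne0$, then $\Lambda\circ\pi$ is a submersion off $\Sigma$, and it maps absolutely continuous measures to absolutely continuous measures. ∎

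### Theorem C

(a) This follows from Theorem A, Proposition 4(iv) and Proposition 6.

(b) Choose a fixed radius so small that the closed discs in $S$ of that radius, centred at points of $\hat\Gamma(I_\pm)$, lie in compact subsets of $B_\pm$. Let $U_\sigma$ be the disc of that radius centred at $\hat\Gamma(\theta_\sigma(\varepsilon))$.

If $\sigma\to\sigma'$, then by (a) the map $\Pi_\varepsilon$ sends $U_\sigma$ into an $o(1)$-neighbourhood of the centre of $U_{\sigma'}$, with Lipschitz constant $o(1)$. Apply the contraction principle to the composition around a cycle. The statement about $K$ follows because $\Pi_\varepsilon(K)\subset U_\sigma$.

(c) We construct a topological horseshoe, in the spirit of [KY].

*Setup.* Lift $I$ to a real interval of length less than $1$. Let $K\subset B$ be a thin compact neighbourhood of $\hat\Gamma(I)$ in $S$. Let $K_\pm\subset K\cap B_\pm$ be compact neighbourhoods of the two endpoints. Put
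$$\Theta_{\max}=\log_\Lambda\big(u_+\sqrt h\,\varepsilon^{-\beta}\big).$$
Let $\mathcal J$ be the set of integers $j$ with $I+j\subset(\theta_+(\varepsilon)+1,\ \Theta_{\max})$. Then
$$|\mathcal J|=(\beta+o(1))\log_\Lambda(1/\varepsilon).$$
For $j\in\mathcal J$, define
$$D_j=\{q\in K:\ q\text{ exits with sign }+\text{ and }\Theta(q)\in I+j\}.$$
These sets are pairwise disjoint, and they are compact by Proposition 4(ii). By Proposition 6, $\Pi_\varepsilon=\hat\Gamma\circ\Theta+o(1)$ uniformly on their union.

*Stretching.* Take any path in $K$ from $K_+$ to $K_-$. Its first point exits with sign $+$, with $\Theta=\theta_+(\varepsilon)+o(1)$. Its last point exits with sign $-$.

On the maximal initial part of the path that exits with sign $+$, the function $\Theta$ is continuous and tends to $\Theta_{\max}$, by Proposition 4(ii). So for every $j\in\mathcal J$ there is a subpath in $D_j$ along which $\Theta$ runs from one end of $I+j$ to the other. Its image under $\Pi_\varepsilon$ is again a path in $K$ joining $K_+$ and $K_-$.

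Start with the path $\hat\Gamma(I)$. By induction, every finite word in $\mathcal J$ is an itinerary of $\Pi_\varepsilon$. By compactness, so is every infinite word. Let $\Omega_0$ be the set of points whose forward orbit stays in $\bigcup_jD_j$, and put $\Omega=\bigcap_{i\ge0}\Pi_\varepsilon^i(\Omega_0)$. Then $\Omega$ is compact and invariant, and it factors onto the full one-sided shift on $\mathcal J$. Hence
$$h_{\rm top}(\Pi_\varepsilon|_\Omega)\ge\log|\mathcal J| .$$

*Passing to the flow.* Filippov solutions on the outgoing cone are unique backwards until they reach $o$. So a solution starting in $\hat\Gamma(I)$ cannot return to $\hat\Gamma(I)$ before reaching $o$. By Lemma 1 and compactness, if $K$ is thin and $\varepsilon$ is small, then $\Pi_\varepsilon|_\Omega$ is the first return map to $K$.

Its return times are at most $\max_Kt_*+t_1+1$. The entropy of a suspension flow is at least the entropy of the base divided by the maximal return time, by Abramov's formula and the variational principle. This gives the stated bound.

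*The hypothesis is open.* Conditions (2) and (3) persist under small smooth perturbations. The constructions of $\mathcal W$ and $\Gamma_\theta$ depend continuously on $X^\pm$. So do the solutions that avoid $\mathcal R$, by the estimates in Lemma 1. Hence the inclusion $\hat\Gamma(I)\subset B$ and the signs at the endpoints persist.

*The hypothesis can be satisfied.* Take the example of Section 2 with $b=4$. Every solution in $\Sigma^s$ slides to $o$, and $\mathcal W$ is the line $\{x=y,\ z=0\}$. The flow of $X^+$ maps the half-plane $\mathcal H=\{x=0,\ z>0\}$ diffeomorphically onto $\{z=0,\ x<0\}$.

For a short arc $I$, the solutions $\Gamma_\theta$ with $\theta\in I$ meet $\mathcal H$ successively in disjoint arcs $\mathcal C_j$. These arcs tend to $o$ as $j\to-\infty$. Choose an arc $\mathcal C'\subset\mathcal H$ whose image lies in $\Sigma^s$ and joins the two sides of $\mathcal W$.

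The surface $\mathcal H\setminus\bigcup_{j<0}\mathcal C_j$ is connected, so it has a compactly supported isotopy carrying $\mathcal C_0$ to $\mathcal C'$. Realize this isotopy by modifying $X^+$ in a thin flow box inside $\{z>0\}$. Nothing changes near $\Sigma$. With $S$ close enough to $o$, the modified system satisfies the hypothesis of (c). ∎
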